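\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exam}[thm]{Example}

\def\pf{\noindent {\it Proof.\ }}
\def\qed{\hfill \rule{4pt}{7pt}\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Frob}{\operatorname{Frob}}

\begin{document}

\begin{center}
{\large \bf Atkin-Type Congruences of Partition and Multipartition Functions\\[3pt] Modulo Powers of Primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\bf Abstract.}
Atkin found two families of congruences $p(m\ell^3n+\beta)\equiv 0 \pmod m$, where $m$ and $\ell$ are primes. Ahlgren, Allen and Tang proved that the first family exists for every $m\ge5$, and that the second exists for at least $17/24$ of the primes $m$. We prove that the second family exists for every prime $m\ge 5$. More generally, for every integer $M$ coprime to $6$, a positive proportion of the primes $\ell$ give congruences of $p(n)$ modulo $M$ in which $\ell$ occurs only to the third power. If $M$ is squarefree, one prime $\ell$ serves all the residue classes modulo $M$ in which a congruence is possible. We also show that the first family exists for the multipartition function $p_r(n)$ modulo $m^k$, for every odd $r$, every prime $m\ge5$ and every $k\geq 1$.

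\section{Introduction}

The purpose of this paper is to show that the congruence
\begin{equation}\label{eq-AO}
p(11^3\cdot 13\,n+237)\equiv 0\pmod{13}
\end{equation}
of Atkin and O'Brien \cite{AtkinOBrien,Atkin} has analogues for every modulus coprime to $6$, and for multipartition functions modulo all powers of all primes $m\ge5$.

Let $p_r(n)$ be the number of $r$-tuples of partitions of total weight $n$, so that
\[
\sum_{n\ge0}p_r(n)q^n=\prod_{n\ge1}(1-q^n)^{-r}.
\]
Then $p(n)=p_1(n)$ is the partition function. We put $p_r(x)=0$ when $x$ is not a nonnegative integer. The letters $m$ and $\ell$ denote primes greater than $3$.

Ramanujan's congruences modulo $5$, $7$ and $11$ are the only ones of the form $p(mn+\beta)\equiv0\pmod m$, by a theorem of Ahlgren and Boylan \cite{AB}. The known congruences for other primes $m$ involve an auxiliary prime $\ell$. After the work of Ono \cite{Ono} and Ahlgren \cite{Ahlgren}, Ahlgren and Ono \cite{AhlgrenOno} showed that for each $m^k$ a positive proportion of the primes $\ell$ satisfy
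\begin{equation}\label{eq-Ono}
p\left(\frac{\ell^3n+1}{24}\right)\equiv0\pmod{m^k}
\qquad\text{if } \ell\nmid n \text{ and } \leg{-\ell n}{m}\ne1.
\end{equation}
Radu \cite{Radu} proved that the restriction modulo $m$ cannot be avoided: a congruence $p(An+\beta)\equiv0\pmod m$ forces $m\mid A$ and $\leg{1-24\beta}{m}\neq1$. Treneer \cite{Treneer} obtained congruences of the same kind for weakly holomorphic modular forms. For $p_r(n)$, the exponent of $\ell$ in her theorem is $1$ when $r$ is even and $3$ when $r$ is odd. We shall therefore consider only odd $r$. Using a method of Yang \cite{Yang2011}, Chen, Du, Hou and Sun \cite{CDHS} showed that for odd $r<m^k$ every prime $\ell\ne m$ gives a congruence
\[
p_r\left(\frac{m^k\ell^{2K-1}n+r}{24}\right)\equiv0\pmod{m^k}\qquad\text{if }\ell\nmid n.
\]
Here $K$ is the order of a matrix, and it is usually large.

The progressions in \eqref{eq-Ono} have modulus divisible by $\ell^4$, whereas \eqref{eq-AO} needs only $\ell^3$. No congruence on a progression of modulus $m\ell$ or $m\ell^2$ is known beyond the consequences of Ramanujan's, and Ahlgren, Beckwith and Raum \cite{ABR} found strong obstructions to their existence. So $\ell^3$ is the smallest power one expects. Atkin's examples \cite{Atkin} with this power form two families:
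\begin{align}
p\left(\frac{\ell^2n+1}{24}\right)&\equiv0\pmod m
&&\text{if } \leg n\ell=\varepsilon_\ell \text{ and } m\mid n,\label{eq-I}\\[5pt]
p\left(\frac{\ell^2n+1}{24}\right)&\equiv0\pmod m
&&\text{if } \leg n\ell=\varepsilon_\ell \text{ and } \leg{-n}{m}=-1,\label{eq-II}
\end{align}
where $\varepsilon_\ell=\pm1$. The congruence \eqref{eq-AO} belongs to the second family.

The closest earlier work is that of Ahlgren, Allen and Tang \cite{AAT}. They proved that \eqref{eq-I} holds for infinitely many $\ell$ for every $m$. They proved the same for \eqref{eq-II} when $-2$ is a power of $2$ or of $3$ modulo $m$, which covers at least $17/24$ of the primes $m$. Dicks \cite{Dicks} extended these results to $p_r(n)$ modulo $m$ under conditions on $r$ and $m$. Ahlgren, Andersen and Dicks \cite{AAD} treated cusp forms with the eta multiplier modulo $m^k$, assuming either that the associated Galois representations have large image or that $-2$ is a power of $2$ modulo $m$; see also \cite{Dicks2}.

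We show that \eqref{eq-II} occurs for every prime $m\ge5$. In fact, for every squarefree $M$ coprime to $6$, a positive proportion of the primes $\ell$ satisfy
\begin{equation}\label{eq-intro-main}
p\left(\frac{\ell^2n+1}{24}\right)\equiv0\pmod M
\qquad\text{if } \leg{-n}{\ell}=-1 \text{ and } \leg{-n}{m}\ne1 \text{ for all } m\mid M.
\end{equation}
By Radu's theorem, the condition at the primes dividing $M$ is best possible.

Most prime factors of $M$ may also be repeated. Call $m$ \emph{exceptional} if there is an odd integer $e$ with
\begin{equation}\label{eq-exc}
2^e\equiv1\pmod m\qquad\text{and}\qquad 3^e\equiv 1 \text{ or } 3\pmod m .
\end{equation}
The exceptional primes below $100$ are $23$, $47$ and $71$. We prove \eqref{eq-intro-main} whenever $M$ is coprime to $6$ and not divisible by the square of an exceptional prime. If $m^2\mid M$ for an exceptional prime $m$, we prove it under the additional condition that $n$ is divisible by a large power of $m$; see Theorem \ref{thm-p}. We have not been able to decide whether this condition can be dropped.

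For multipartitions we obtain the first family without any hypothesis. For every odd $r$ and every $m^k$, there is an integer $j$ such that a positive proportion of the primes $\ell$ satisfy
\[
p_r\left(\frac{m^j\ell^2n+r}{24}\right)\equiv0\pmod{m^k}\qquad\text{if }\leg n\ell=\varepsilon_\ell .
\]
For each odd $r<24$ we also obtain the second family modulo all primes $m>2^{(r+9)/2}$; see Theorem \ref{thm-pr}.

As in \cite{AAT}, the problem is to find one Galois element which has trace $1$, or trace $-1$, in all members of a finite set of representations. The use of Frobenius elements at $2$ and $3$ and of Goursat's lemma for this purpose comes from that paper. The obstacles are reducible representations and pairs of quadratic twists. We control them by moving the generating function for \eqref{eq-II} from weight about $m^2/2$ to weight $2m+3/2$. The drop in weight behind this was used by Ahlgren and Boylan \cite{AB} for another purpose, and the comparison of filtrations that follows is modelled on Swinnerton-Dyer \cite{SD} and Ribet \cite{Ribet}. The required element is then the product of a Frobenius element at $2$ and a complex conjugation commuting with it. Its trace is exactly $\pm1$, which gives access to prime powers.

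\section{Preliminaries}

We collect the results on modular forms that will be used. Fix an embedding of $\overline\Q$ in $\overline\Q_m$. Congruences modulo powers of $m$ are taken in the ring of integers of $\overline\Q_m$. Let $q=e^{2\pi iz}$ and $\theta=q\,d/dq$. Let $\eta(z)$ be Dedekind's eta function, $\Delta=\eta^{24}$, and let $E_w$ be the Eisenstein series of weight $w$ with constant term $1$.

For an odd integer $0<\gamma<24$ and an integer $\lambda\ge2$ with $\lambda\equiv(\gamma-1)/2\pmod 2$, put
\[
S_\gamma(\lambda)=\{\eta(24z)^\gamma\phi(24z)\colon \phi\in M_{\lambda-(\gamma-1)/2}({\rm SL}_2(\Z))\}.
\]
This is a space of cusp forms of weight $\lambda+\frac12$. The Hecke operator $T_{\ell^2}$ sends $f=\sum a(n)q^n$ to
\begin{equation}\label{eq-Hecke}
f|T_{\ell^2}=\sum_n\left(a(\ell^2n)+\leg{12(-1)^\lambda n}{\ell}\ell^{\lambda-1}a(n)+\ell^{2\lambda-1}a(n/\ell^2)\right)q^n .
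\end{equation}
Let $\psi_\gamma=\leg{12}{\cdot}$ if $3\nmid\gamma$, and $\psi_\gamma=\leg{-4}{\cdot}$ if $3\mid\gamma$. Yang \cite[Theorems 1 and 2]{Yang2014} described the Shimura correspondence on these spaces.

\begin{thm}\label{thm-Yang}
The space $S_\gamma(\lambda)$ has a basis of common eigenforms of the operators $T_{\ell^2}$, $\ell\ge5$. The eigenvalues of each are $\psi_\gamma(\ell)a_h(\ell)$, where $h=\sum a_h(n)q^n$ is a normalized newform of weight $2\lambda$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $3\nmid\gamma$, then $h$ is new on $\Gamma_0(6)$, $a_h(2)=\leg8\gamma2^{\lambda-1}$ and $a_h(3)=\leg{12}\gamma3^{\lambda-1}$.
\item[\rm(2)] If $3\mid\gamma$, then $h$ is new on $\Gamma_0(2)$ and $a_h(2)=\leg8{\gamma/3}2^{\lambda-1}$.
\end{enumerate}
\end{thm}

Thus any $f\in S_\gamma(\lambda)$ is a sum $\sum_hf_h$ of eigenforms. We call $h$ a \emph{constituent} of $f$ if $f_h\ne0$, and we call $h$ \emph{ordinary} if $a_h(m)$ is an $m$-adic unit. Each $f_h$ is the image of $f$ under a polynomial in the Hecke operators with algebraic coefficients. Hence, if $f$ has $m$-integral algebraic coefficients, the coefficients of $f_h$ are $m$-adically bounded.

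Let $G_\Q={\rm Gal}(\overline\Q/\Q)$, let $\chi\colon G_\Q\to\Z_m^\times$ be the cyclotomic character, and let $\omega$ be its reduction modulo $m$. Fix a complex conjugation $c$, arithmetic Frobenius elements $\varphi_2,\varphi_3$ at $2$ and $3$, and an inertia group $I_m$ at $m$. For $h$ as in Theorem \ref{thm-Yang}, let $\rho_h$ be Deligne's $m$-adic representation \cite{Deligne} twisted by $\chi^{1-\lambda}$. It takes values in ${\rm GL}_2(\mathcal O)$, where $\mathcal O$ is the ring of integers of a finite extension of $\Q_m$. For parts (2) and (3) below, see Carayol \cite{Carayol} and Wiles \cite{Wiles}, respectively.

\begin{thm}\label{thm-Galois}
The representation $\rho_h$ has the following properties.
\begin{enumerate}
\item[\rm(1)] It is unramified outside $6m$, its determinant is $\chi$, and $\tr\rho_h(\Frob_\ell)=a_h(\ell)\ell^{1-\lambda}$ for $\ell\nmid6m$.
\item[\rm(2)] The inertia groups at $2$ and $3$ act unipotently. If the prime $v$ divides the level of $h$ and $a_h(v)=\varepsilon_vv^{\lambda-1}$, then $\rho_h(\varphi_v)$ has eigenvalues $\varepsilon_v$ and $v\varepsilon_v$.
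\item[\rm(3)] If $h$ is ordinary, then $\rho_h|_{I_m}$ is triangular with diagonal characters $\chi^\lambda$ and $\chi^{1-\lambda}$.
\end{enumerate}
\end{thm}

The next lemma turns information on traces into congruences.

\begin{lem}\label{lem-transfer}
Let $f=\sum a(n)q^n\in S_\gamma(\lambda)$ have $m$-integral algebraic coefficients, and let $k\ge1$. There is an integer $k'$ with the following property. If $\ell\ne m$, $\varepsilon=\pm1$, and $\tr\rho_h(\Frob_\ell)\equiv\varepsilon\pmod{m^{k'}}$ for all constituents $h$ of $f$, then
\[
a(\ell^2n)\equiv0\pmod{m^k}\qquad\text{whenever}\quad \leg{12(-1)^\lambda n}{\ell}=\varepsilon\psi_\gamma(\ell).
\]
\end{lem}

\pf Choose $k'$ so that every $m^{k'-k}f_h$ is $m$-integral. The hypothesis gives $f|T_{\ell^2}\equiv\varepsilon\psi_\gamma(\ell)\ell^{\lambda-1}f\pmod{m^k}$. Now compare the coefficients of $q^n$ by \eqref{eq-Hecke}. \qed

Finally, let $\mathcal M_w\subset\overline\F_m[[q]]$ be the space of modular forms modulo $m$ of weight $w$ on $\Gamma_1(36)$. It is stable under the automorphisms of $\overline\F_m$, and $\mathcal M_w\subset\mathcal M_{w+m-1}$. The \emph{filtration} $w(B)$ of a nonzero form $B$ is the least $w\geq 0$ with $B\in\mathcal M_w$. We need the following facts; see Katz \cite{Katz} and Gross \cite[Section 4]{Gross}.

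\begin{lem}\label{lem-filt}
If $0\ne B\in\mathcal M_w$, then $w(B)\equiv w\pmod{m-1}$ and $\theta B\in\mathcal M_{w+m+1}$. If $m\nmid w(B)$, then $\theta B\neq 0$ and $w(\theta B)=w(B)+m+1$.
\end{lem}

For $B=\sum b(n)q^n$ we write $B^*=\sum_{(n,6)=1}b(n)q^n$. If $B$ is a modular form on $\Gamma_0(6)$, then $B^*$ is a form of the same weight on $\Gamma_0(36)$.

\section{Generating functions of $p_r(n)$ on square classes}

Let $r$ be a positive odd integer. Put $a_r(n)=p_r\left(\frac{n+r}{24}\right)$, so that
\[
F=\eta(24z)^{-r}=\sum_na_r(n)q^n .
\]
Let $b=(r+3)/2$, and let $\gamma_r$ be the least positive residue of $-r$ modulo $24$. For $D\subset\{0,1,-1\}$, define
\[
F_D=\sum_{\leg nm\in D}a_r(n)q^n .
\]
We say that $D$ is \emph{admissible} if $F_D$ has no term with $n<0$. For $r<24$ this just means that $\leg{-r}{m}\notin D$.

\begin{thm}\label{thm-gf}
Let $m\ge5$ be a prime and let $k\ge1$.
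\begin{enumerate}
\item[\rm(1)] If $D$ is admissible, then $F_D$ is congruent modulo $m^k$ to a form in $S_{\gamma_r}(\lambda)$ for some $\lambda$.
\item[\rm(2)] If $\delta=\pm1$, $\{\delta\}$ is admissible and $m>r+2$, then $\theta^bF_{\{\delta\}}$ is congruent modulo $m$ to a form in $S_{\gamma_r}(bm+1)$.
\item[\rm(3)] There are an even integer $j$ and an integer $\lambda\equiv1-b\pmod{m-1}$ such that $\sum_na_r(m^jn)q^n$ is congruent modulo $m^k$ to a form in $S_{\gamma_r}(\lambda)$ all of whose constituents are ordinary.
\end{enumerate}
\end{thm}

We begin with the derivatives of $F$.

\begin{lem}\label{lem-R}
For $i\ge0$ we have $\theta^iF=F\cdot R_i(24z)$, where $R_i\in\Z[E_2,E_4,E_6]$ is homogeneous of weight $2i$. For $i\ge1$,
\begin{equation}\label{eq-R}
\frac{\partial R_i}{\partial E_2}=i(2i-2-r)R_{i-1}.
\end{equation}
\end{lem}

\pf Put $\Theta=24\theta$. We have $\Theta\eta=E_2\eta$, and Ramanujan's differential equations read
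\[
\Theta E_2=2(E_2^2-E_4),\qquad \Theta E_4=8(E_2E_4-E_6),\qquad \Theta E_6=12(E_2E_6-E_4^2).
\]
So the first assertion holds with $R_0=1$ and $R_{i+1}=(\Theta-rE_2)R_i$. Write $\partial=\partial/\partial E_2$. The same equations show that $\partial\Theta-\Theta\partial$ multiplies a polynomial of weight $w$ by $2w$. Hence
\[
\partial R_{i+1}=(\Theta-rE_2)\partial R_i+(4i-r)R_i,
\]
and \eqref{eq-R} follows by induction. \qed

Next we remove the pole at the cusp.

\begin{lem}\label{lem-cusp}
Let $G\in M_w({\rm SL}_2(\Z))$ have $m$-integral rational coefficients, and let $\lambda=w-(r+1)/2\ge2$. If $F\cdot G(24z)$ has no negative powers of $q$ modulo $m^k$, then it is congruent modulo $m^k$ to a form in $S_{\gamma_r}(\lambda)$.
\end{lem}

\pf Write $G=\sum_ic_i\Delta^iG_i$, where $G_i$ is a monomial in $E_4$ and $E_6$ of weight $w-12i$. Since $\Delta^iG_i=q^i+\cdots$ has integer coefficients, the $c_i$ are $m$-integral, and $c_i\equiv0\pmod{m^k}$ when $24i<r$. Omit these terms. \qed

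\noindent{\it Proof of Theorem \ref{thm-gf}.}
(1) Let $t=(m-1)m^{k-1}$. Then $n^{t/2}\equiv\leg nm\pmod{m^k}$ for all $n$. So $F_D$ is congruent to a linear combination of $F$, $\theta^{t/2}F$ and $\theta^tF$ over $\Z[1/2]$. The weights of $R_0$, $R_{t/2}$ and $R_t$ are multiples of $t$. By Serre \cite[Section 2.1]{Serre}, $E_2$ is congruent modulo $m^k$ to a form on ${\rm SL}_2(\Z)$ with rational coefficients whose weight is $2$ modulo $t$. Substitute this form for $E_2$, and multiply each monomial by a suitable power of $E_{m-1}^{m^{k-1}}\equiv1\pmod{m^k}$. This gives $F_D\equiv F\cdot G(24z)\pmod{m^k}$ for a modular form $G$ of large weight, and Lemma \ref{lem-cusp} applies.

(2) Let $i=b+(m-1)/2$. Then
\[
2\theta^bF_{\{\delta\}}\equiv\theta^bF+\delta\theta^iF=F\cdot(R_b+\delta R_i)(24z)\pmod m .
\]
Since $2i-2-r=m$, relation \eqref{eq-R} gives $\partial R_i/\partial E_2\equiv0\pmod m$. The degree of $R_i$ in $E_2$ is at most $i$, and $i<m$. So $R_i$ is congruent to a polynomial in $E_4$ and $E_6$ of weight $2b+m-1$. The degree of $R_b$ in $E_2$ is at most $b$. Using $E_2\equiv E_{m+1}$ and $E_{m-1}\equiv1\pmod m$, we see that both $R_b$ and $R_i$ are congruent to modular forms of weight $b(m+1)$. Lemma \ref{lem-cusp} applies with $\lambda=b(m+1)-(b-1)=bm+1$.

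(3) Take an even $j_0\ge k$ with $m^{j_0}>r$. By \cite[Theorem 3.1]{CDHS}, the series $\sum a_r(m^{j_0}n)q^n$ is congruent modulo $m^{j_0}$ to a form $f\in S_{\gamma_r}(\lambda)$, where
\[
\lambda=(m^{j_0}-m^{j_0-1})r-\frac{r+1}2 .
\]
We have $\lambda\equiv1-b\pmod{m-1}$ and $\lambda-1\ge k$. So \eqref{eq-Hecke} with $\ell=m$ gives, for all $N\ge0$,
\[
\sum_na_r(m^{j_0+2N}n)q^n\equiv f|T_{m^2}^N=\sum_h\big(\psi_{\gamma_r}(m)a_h(m)\big)^Nf_h\pmod{m^k}.
\]
For large $N$, the terms in which $h$ is not ordinary vanish modulo $m^k$. \qed

We shall also use a result of Ahlgren and Boylan \cite{AB}; see \cite[Section 2]{ABR}. For $m\ge13$ there is a form $f_0\in S_\gamma\left(\frac{m-3}2\right)$, with $\gamma\equiv-m\pmod{24}$, such that
\begin{equation}\label{eq-f0}
f_0\equiv\sum_np\left(\frac{mn+1}{24}\right)q^n\pmod m .
\end{equation}

\section{Congruences of $p(n)$ and $p_r(n)$}

In this section we prove the two main theorems. Recall that exceptional primes are defined by \eqref{eq-exc}. Let $d$ denote the multiplicative order of $2$ modulo $m$.

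\begin{thm}\label{thm-p}
Let $M$ be a positive integer coprime to $6$. There are an integer $j\geq 1$ and a set of primes $\ell\equiv-2\pmod M$ of positive density such that
\[
p\left(\frac{\ell^2n+1}{24}\right)\equiv0\pmod M
\]
for all $n$ satisfying the following conditions:
\begin{enumerate}
\item[\rm(i)] $\leg{-n}\ell=-1$;
\item[\rm(ii)] $\leg{-n}m\ne1$ for every prime $m\mid M$;
\item[\rm(iii)] $m^j\mid n$ for every exceptional prime $m$ with $m^2\mid M$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm-pr}
Let $r$ be a positive odd integer, $m\ge5$ a prime, and $k\ge1$. Let $\mathcal N$ be one of the following sets of integers:
\begin{enumerate}
\item[\rm(1)] the multiples of $m^j$, where $j$ is sufficiently large in terms of $r$, $m$ and $k$;
\item[\rm(2)] the $n$ with $\leg nm\in D$, where $D$ is admissible and $d$ is even;
\item[\rm(3)] the $n$ with $\leg nm=\delta$, where $\delta=\pm1$, $\{\delta\}$ is admissible, $k=1$ and $m>2^{(r+9)/2}$.
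\end{enumerate}
Then for a set of primes $\ell$ of positive density there is a sign $\varepsilon_\ell$ such that
\[
p_r\left(\frac{\ell^2n+r}{24}\right)\equiv0\pmod{m^k}\qquad\text{for all $n\in\mathcal N$ with }\leg n\ell=\varepsilon_\ell .
\]
\end{thm}

Case (2) of Theorem \ref{thm-pr} is close to a result of \cite{AAD}, and is included for completeness.

Both theorems will follow from a statement about Galois representations. By a \emph{system} at $m$ we mean a finite set $\R$ of continuous representations $\rho\colon G_\Q\to{\rm GL}_2(\mathcal O)$ such that:
\begin{itemize}
\item each $\rho$ is unramified outside $6m$ and has determinant $\chi$;
\item the inertia groups at $2$ and $3$ act unipotently;
\item for a sign $\varepsilon_2$ independent of $\rho$, the eigenvalues of $\rho(\varphi_2)$ are $\varepsilon_2$ and $2\varepsilon_2$.
\end{itemize}
The system is \emph{split} if $\varepsilon_2=1$ and each $\rho(\varphi_3)$ has eigenvalues $1$ and $3$. By Theorems \ref{thm-Yang} and \ref{thm-Galois}, the constituents of a form in $S_\gamma(\lambda)$ give a system, which is split if $\gamma=23$.

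Let $\bar\rho\colon G_\Q\to{\rm GL}_2(\overline\F_m)$ be the semisimplified reduction of $\rho$. Define a multiplicative function $t_\rho(n)$, equal to zero unless $(n,6m)=1$, by
\[
\sum_{i\ge0}t_\rho(\ell^i)X^i=\big(1-\tr\bar\rho(\Frob_\ell)X+\ell X^2\big)^{-1},
\]
and put $A_\rho=\sum t_\rho(n)q^n$. We say that $\rho$ has \emph{type} $u$ if $\theta^uA_\rho\in\mathcal M_{2um+2}$.

\begin{thm}\label{thm-trace}
Let $\R$ be a system at $m$. Assume one of the following:
\begin{enumerate}
\item[\rm(1)] $d$ is even;
\item[\rm(2)] $\R$ is split and $m$ is not exceptional;
\item[\rm(3)] every $\rho\in\R$ has type $u$, where $u\ge3$, $m>4u+2$ and $d>u+2$;
\item[\rm(4)] there is an integer $\lambda$ such that every $\rho|_{I_m}$ is triangular with diagonal characters $\chi^\lambda$ and $\chi^{1-\lambda}$.
\end{enumerate}
Then there are $\sigma\in G_\Q$ and $\varepsilon=\pm1$ with $\tr\rho(\sigma)=\varepsilon$ for all $\rho\in\R$. If $\R$ is split, one can take $\varepsilon=-1$ and $\chi(\sigma)=-2$ in cases {\rm(1)--(3)}, and also in case {\rm(4)} when $\lambda\equiv-1\pmod{m-1}$.
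\end{thm}

We may suppose that $\R$ is not empty. Let $\Gamma$ and $\bar\Gamma$ be the images of $G_\Q$ under $\bigoplus\rho$ and $\bigoplus\bar\rho$. The kernel $P$ of $\Gamma\to\bar\Gamma$ is an open pro-$m$ subgroup. We use the same symbols for elements of $G_\Q$ and for their images. The inertia groups at $2$ and $3$ have pro-$m$ image, so any character $\bar\Gamma\to\overline\F_m^\times$ is unramified outside $m$. By the Kronecker--Weber theorem it is a power of $\omega$. In particular, the only character of order $2$ is $\omega^{(m-1)/2}$, and any reducible $\bar\rho$ has the form
\begin{equation}\label{eq-red}
\bar\rho\cong\omega^e\oplus\omega^{1-e},\qquad 2^e\equiv\varepsilon_2\pmod m .
\end{equation}

The first step is to reduce Theorem \ref{thm-trace} to a question about the finite group $\bar\Gamma$.

\begin{lem}\label{lem-lift}
Let $s=\pm1$. Suppose that there is $\bar y\in\bar\Gamma$ such that, for every $\rho\in\R$, the matrix $\bar\rho(\bar y)$ acts by $s$ and $-s$ on the eigenlines of $\bar\rho(\varphi_2)$ with eigenvalues $\varepsilon_2$ and $2\varepsilon_2$, respectively. Then there is $\sigma\in G_\Q$ with $\chi(\sigma)=-2$ and $\tr\rho(\sigma)=-s\varepsilon_2$ for all $\rho\in\R$.
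\end{lem}

\pf The elements $\varphi_2$ and $\bar y$ generate an abelian subgroup $\bar C$ of $\bar\Gamma$ of order prime to $m$. Let $\varphi_0=\lim_i\varphi_2^{m^{i!}}\in\Gamma$. It has finite order prime to $m$, and it has the same image in $\bar\Gamma$ as $\varphi_2$. By the Schur--Zassenhaus theorem, $P$ has a complement $C\cong\bar C$ in the inverse image of $\bar C$. Any two complements of $P$ in $P\langle\varphi_0\rangle$ are conjugate under $P$, so we may assume that $\varphi_0\in C$. Let $y\in C$ lift $\bar y$. Then $y^2=1$, and $y$ commutes with $\varphi_0$.

Fix $\rho$, and choose a basis over $\overline\Q_m$ in which $\rho(\varphi_2)={\rm diag}(\varepsilon_2,2\varepsilon_2)$. In this basis $\rho(\varphi_0)$ is diagonal, and its entries are distinct modulo $m$. So $\rho(y)={\rm diag}(s_1,s_2)$ with $s_1,s_2=\pm1$. The traces of $\bar\rho(\bar y)$ and $\bar\rho(\bar y\varphi_2)$ are $0$ and $-s\varepsilon_2$. Hence $s_2=-s_1$ and $s_1=s$. Therefore $\rho(y\varphi_2)=s\varepsilon_2\,{\rm diag}(1,-2)$, and we take $\sigma$ with image $y\varphi_2$. \qed

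The second step is to find $\bar y$ among the conjugates of $c$. Below, $\tau$ denotes a power of the Frobenius automorphism of $\overline\F_m$, acting on the entries of matrices.

\begin{lem}\label{lem-group}
Let $s=\pm1$. The element $\bar y$ of Lemma \ref{lem-lift} exists if the following conditions hold for all $\rho,\rho'\in\R$.
\begin{enumerate}
\item[\rm(a)] If $\bar\rho$ is irreducible, its image in ${\rm PGL}_2(\overline\F_m)$ has an element of order greater than $5$.
\item[\rm(b)] If $\bar\rho$ is irreducible and $\bar\rho'\cong\tau\bar\rho\otimes\xi$ for some $\tau$ and some character $\xi$, then $\xi(c)=1$.
\item[\rm(c)] If $\bar\rho$ is reducible, then $(-1)^e=s$ in \eqref{eq-red}.
\end{enumerate}
\end{lem}

\pf In any relation $\bar\rho'\cong\tau\bar\rho\otimes\xi$, the determinants give $\xi^2=1$. Also $\xi(\varphi_2)=1$, because $\varphi_2$ has trace $3\varepsilon_2\ne0$ in both $\bar\rho'$ and $\tau\bar\rho$.

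Let $\bar\rho$ be irreducible, and let $\pi_\rho$ be the associated projective representation. Suppose that the image of $\pi_\rho$ is dihedral of order $2N$. Then $\bar\rho\cong\bar\rho\otimes\xi$, where the kernel of $\xi$ is the cyclic subgroup of order $N$. By (b), this subgroup contains the involution $\pi_\rho(c)$, so $N$ is even. But then $\bar\Gamma$ has three characters of order $2$, which is impossible. Condition (a) excludes $A_4$, $S_4$ and $A_5$. By Dickson's classification \cite{Dickson}, after a change of basis the image of $\pi_\rho$ is ${\rm PSL}_2(\F_Q)$ or ${\rm PGL}_2(\F_Q)$, where $Q=Q_\rho$ is a power of $m$.

If $\tau$ is the $Q$-th power map, then $\bar\rho=\tau\bar\rho\otimes\xi$ as matrices, for some character $\xi$. Since $\xi(c)=\xi(\varphi_2)=1$, both $\bar\rho(c)$ and $\bar\rho(\varphi_2)$ lie in ${\rm GL}_2(\F_Q)$. Each has distinct eigenvalues in $\F_m$, so its eigenlines are defined over $\F_Q$. The group ${\rm PSL}_2(\F_Q)$ is doubly transitive on the projective line. Hence it has an element $x_\rho$ which carries the eigenlines of $\bar\rho(c)$ for $s$ and $-s$ to those of $\bar\rho(\varphi_2)$ for $\varepsilon_2$ and $2\varepsilon_2$, in this order.

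Let $H$ be the commutator subgroup of $\bar\Gamma$. Then $\pi_\rho(H)={\rm PSL}_2(\F_{Q_\rho})$, a nonabelian simple group. Call two members of $\R$ with irreducible reduction equivalent if their projective representations have the same kernel in $H$, and choose one member of each class. By Goursat's lemma, $H$ maps onto the product of the corresponding simple groups. Take $x\in H$ with $\pi_\rho(x)=x_\rho$ for all the chosen $\rho$, and put $\bar y=xcx^{-1}$. Then $\bar y$ has the required property for these $\rho$.

Let $\rho'$ be equivalent to a chosen $\rho$. Then $Q_{\rho'}=Q_\rho=Q$. Every automorphism of ${\rm PSL}_2(\F_Q)$ is a field automorphism followed by a conjugation in ${\rm PGL}_2(\F_Q)$. So after a change of basis, $\pi_{\rho'}=\tau\pi_\rho$ on $H$ for some $\tau$. As $H$ is normal and ${\rm PSL}_2(\F_Q)$ has trivial centralizer in ${\rm PGL}_2(\overline\F_m)$, the same equality holds on $\bar\Gamma$. Thus $\bar\rho'=\tau\bar\rho\otimes\xi$, where $\xi(\bar y)=\xi(c)=1$ and $\xi(\varphi_2)=1$. The property passes from $\rho$ to $\rho'$ on applying $\t au$.

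Finally, if $\bar\rho$ is reducible, then $\bar\rho(\bar y)=\bar\rho(c)$, and the property follows from (c). \qed

The third step shows that small type excludes the representations which would violate (b) or (c).

\begin{lem}\label{lem-type}
Let $\rho$ and $\rho'$ have type $u\geq 1$, and assume that $m>4u+2$.
\begin{enumerate}
\item[\rm(1)] There is no relation $\bar\rho'\cong\tau\bar\rho\otimes\omega^{(m-1)/2}$.
\item[\rm(2)] If $\bar\rho\cong\omega^e\oplus\omega^{1-e}$, then $e$ is congruent modulo $m-1$ to an integer in $[-u,u+1]$.
\end{enumerate}
\end{lem}

\pf Let $B=\theta^uA_\rho=q+\cdots$. By Lemma \ref{lem-filt}, $w(B)=2um+2-t(m-1)$ for some $t\ge0$. Since $w(B)\ge0$ and $m>2u+3$, we have $t\le2u$. Moreover $w(B)\equiv t+2\pmod m$, so $w(B)>0$. Repeated use of Lemma \ref{lem-filt} now gives
\begin{equation}\label{eq-growth}
w(\theta^iB)=w(B)+i(m+1)>i(m+1)\qquad\text{for } 0\le i\le m-2u-2 .
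\end{equation}

(1) Such a relation implies $\theta^uA_{\rho'}=\tau(\theta^{(m-1)/2}B)$. We have $2u+1\le(m-1)/2\le m-2u-2$. By \eqref{eq-growth}, the right side has filtration greater than $(2u+1)(m+1)$. But the left side lies in $\mathcal M_{2um+2}$, a contradiction.

(2) Choose $e$ so that $0\le e+u\le m-2$. Choose an even $\kappa$ with $4\le\kappa\le m+1$ and $\kappa\equiv2-2e\pmod{m-1}$. The series
\[
E=\sum_{(n,6)=1}\sigma_{\kappa-1}(n)q^n,\qquad \sigma_{\kappa-1}(n)=\sum_{a\mid n}a^{\kappa-1},
\]
is a multiple of $E_\kappa^*$ with integer coefficients, so its reduction lies in $\mathcal M_\kappa$. For $(n,6m)=1$ we have $t_\rho(n)=n^e\sigma_{\kappa-1}(n)$. Hence $\theta^iB=\theta E$ for $i=m-e-u\ge2$, and this form has filtration at most $2(m+1)$. By \eqref{eq-growth}, $i>m-2u-2$, that is, $e\le u+1$. \qed

\noindent{\it Proof of Theorem \ref{thm-trace}.}
If $d$ is even, then $2^{d/2}\equiv-1\pmod m$, and Lemma \ref{lem-lift} applies with $\bar y=\varphi_2^{d/2}$ and $s=\varepsilon_2^{d/2}$. This proves all the assertions for even $d$. From now on let $d$ be odd. Then $2$ is a square modulo $m$, so $m\equiv\pm1\pmod8$. Note that $\bar\rho(\varphi_2)$ has order $d$ in ${\rm PGL}_2(\overline\F_m)$. Thus condition (a) of Lemma \ref{lem-group} holds when $d>5$.

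\emph{Case} (2). If $d\le5$, then $m=7$ or $m=31$. Here $3$ is a primitive root modulo $m$. Since $3^6\equiv43\pmod{7^2}$ and $3^{30}\equiv528\pmod{31^2}$, the powers of $3$ are dense in $\Z_m^\times$. Choose positive integers $a_i$ with $3^{a_i}\to-2$, and let $\sigma$ be a limit point of the sequence $\varphi_3^{a_i}$. As $\tr\rho(\varphi_3^{a})=1+3^{a}$, we get $\tr\rho(\sigma)=-1$ and $\chi(\sigma)=-2$.

Let $d>5$. Suppose that (b) fails. Then $\xi=\omega^e$ with $e=(m-1)/2$ odd. The traces of $\varphi_2$ and $\varphi_3$ are $3$ and $4$ in both $\bar\rho'$ and $\tau\bar\rho$, so $2^e\equiv3^e\equiv1\pmod m$. This would make $m$ exceptional. So (b) holds. In \eqref{eq-red} we have $2^e\equiv1$ and $3^e\equiv1$ or $3\pmod m$, so $e$ is even. Hence (c) holds with $s=1$, and Lemmas \ref{lem-lift} and \ref{lem-group} apply.

\emph{Case} (3). We have $d>5$, and (b) follows from Lemma \ref{lem-type}(1). In \eqref{eq-red} we may take $|e|\le u+1<d$ by Lemma \ref{lem-type}(2). As $d$ is odd, $2^e\equiv\pm1\pmod m$ implies $d\mid e$. So $e=0$, and (c) holds with $s=1$.

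\emph{Case} (4). Suppose first that $\omega^{2\lambda-1}$ has order $2$. Then $2^{2\lambda-1}\equiv\varepsilon\pmod m$ with $\varepsilon=\pm1$. Let $g(t)=t^\lambda+t^{1-\lambda}$. At $t=1/4$ both terms are congruent to $\varepsilon/2$, so that
\[
g(t)\equiv\varepsilon,\qquad tg'(t)=\lambda t^\lambda+(1-\lambda)t^{1-\lambda}\equiv\varepsilon/2\pmod m .
\]
By Hensel's lemma, $g(t)=\varepsilon$ for some $t\in\Z_m^\times$. Since $\chi(I_m)=\Z_m^\times$, there is $\sigma\in I_m$ with $\chi(\sigma)=t$. Then $\tr\rho(\sigma)=\varepsilon$ for all $\rho$.

Now suppose that the order of $\omega^{2\lambda-1}$ is not $2$. This order is divisible by the same power of $2$ as $m-1$, and $m\not\equiv5\pmod8$. So it is at least $6$, which gives (a). Restricting a relation $\bar\rho'\cong\tau\bar\rho\otimes\omega^{(m-1)/2}$ to $I_m$ would give $\omega^{2\lambda-1}=\omega^{(m-1)/2}$, so (b) holds. Every reducible $\bar\rho$ is isomorphic to $\omega^\lambda\oplus\omega^{1-\lambda}$, so (c) holds for some $s$. Again Lemmas \ref{lem-lift} and \ref{lem-group} apply.

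It remains to determine the sign when $\R$ is split and $\lambda\equiv-1\pmod{m-1}$. The prime $7$ is not exceptional, so by case (2) we may assume that $m\ne7$. Then $\omega^{-3}$ does not have order $2$. No $\bar\rho$ is reducible, since $\varphi_2$ does not have the eigenvalue $1$ in $\omega^{-1}\oplus\omega^2$. So we may take $s=1$. \qed

To apply case (3), let $h$ be a constituent of a form in $S_\gamma(bm+1)$. Then $t_{\rho_h}(n)\equiv a_h(n)n^{-b}$ for $(n,6m)=1$. Hence
\begin{equation}\label{eq-type}
\theta^{b+1}A_{\rho_h}=\theta h^*\in\mathcal M_{2bm+m+3}\subset\mathcal M_{2(b+1)m+2},
\end{equation}
so $\rho_h$ has type $b+1$.

\medskip
\noindent{\it Proof of Theorem \ref{thm-pr}.}
In cases (1), (2) and (3), let $f$ be the form given by part (3), (1) and (2) of Theorem \ref{thm-gf}, respectively. Let $\R$ be the system formed by its constituents. Then $\R$ satisfies hypothesis (4), (1) and (3) of Theorem \ref{thm-trace}, respectively. For the last of these, take $u=b+1$ by \eqref{eq-type}. The assumption $m>2^{u+2}$ implies $d>u+2$ and $m>4u+2>r+2$.

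Let $\sigma$ and $\varepsilon$ be given by Theorem \ref{thm-trace}, and let $k'$ be given by Lemma \ref{lem-transfer}. The reductions of the $\rho\in\R$ modulo $m^{k'}$ factor through a finite Galois group. By the Chebotarev density theorem, $\Frob_\ell$ is conjugate to $\sigma$ in this group for a set of primes $\ell$ of positive density. Lemma \ref{lem-transfer} gives the congruence for these primes. In case (1) we use that $m^j$ is a square, and the assertion for this $j$ implies it for all larger $j$. In case (3) the factor $(\ell^2n)^b$ introduced by $\theta^b$ is a unit modulo $m$. \qed

\noindent{\it Proof of Theorem \ref{thm-p}.}
Here $r=1$, $b=2$ and $\gamma_r=23$. For each prime power $m^k$ exactly dividing $M$, we choose one or two cusp forms and a split system $\R_m$.

If $m$ is not exceptional, take the form of Theorem \ref{thm-gf}(1) with $D=\{0,-\leg{-1}m\}$. The system $\R_m$ of its constituents satisfies hypothesis (2) of Theorem \ref{thm-trace}.

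If $m$ is exceptional and $k\ge2$, take the form of Theorem \ref{thm-gf}(3). The system $\R_m$ of its constituents satisfies hypothesis (4) with $\lambda\equiv-1\pmod{m-1}$.

If $m$ is exceptional and $k=1$, take the form $g\in S_{23}(2m+1)$ of Theorem \ref{thm-gf}(2) with $\delta=-\leg{-1}m$, together with the form $f_0$ in \eqref{eq-f0}. The order $d$ is odd, and $7$ and $31$ are not exceptional. So $d\ge7$ and $m\ge17$. Let $\R_m$ consist of the $\rho_h$ for the constituents $h$ of $g$, and the twists $\rho_h\otimes\leg{\cdot}m$ for the constituents $h$ of $f_0$. For $\gamma\equiv-m\pmod{24}$ we have $\leg8\gamma=\leg2m$ and $\leg{12}\gamma=\leg3m$. Therefore $\R_m$ is a split system. Its members of the first kind have type $3$ by \eqref{eq-type}. For a member $\rho$ of the second kind, $h$ has weight $m-3$, and
\[
t_\rho(n)\equiv a_h(n)\,n^{1-(m-3)/2}\,n^{(m-1)/2}=a_h(n)n^2\qquad\text{for }(n,6m)=1.
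\]
So $\theta^3A_\rho=\theta^5h^*\in\mathcal M_{6m+2}$, and $\rho$ also has type $3$. Thus $\R_m$ satisfies hypothesis (3).

In each case, Theorem \ref{thm-trace} gives an element $\sigma_m$ with $\chi(\sigma_m)=-2$ and trace $-1$ throughout $\R_m$. We now combine these elements. Let $K_m$ be the Galois extension of $\Q$ cut out by $\R_m$ and the $m$-adic cyclotomic character. Let $L$ be the intersection of $K_m$ with the compositum of the other fields $K_{m'}$. Every prime greater than $3$ is unramified in $K_m$ or in this compositum, and hence in $L$. The inertia groups of $L$ at $2$ and $3$ are pro-$m$ groups and also have order prime to $m$, so they are trivial. By Minkowski's theorem, $L=\Q$. Hence there is $\sigma\in G_\Q$ which agrees with $\sigma_m$ on $K_m$ for all $m\mid M$.

Choose $k'$ so that Lemma \ref{lem-transfer} applies to all the chosen forms. By the Chebotarev density theorem, a set of primes $\ell$ of positive density satisfies $\ell\equiv-2\pmod M$ and
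\[
\tr\rho(\Frob_\ell)\equiv-1\pmod{m^{k'}}\qquad\text{for all $m\mid M$ and $\rho\in\R_m$}.
\]
For the forms in $S_{23}(\lambda)$, the integer $\lambda$ is odd. So Lemma \ref{lem-transfer} shows that their coefficients at $\ell^2n$ vanish modulo $m^k$ when $\leg{-n}\ell=-1$. For $f_0$ the lemma applies with $\varepsilon=-\leg\ell m$. It shows that the coefficient at $\ell^2n'$ vanishes modulo $m$ when
\[
\leg{(-1)^{(m-3)/2}n'}{\ell}=-\leg\ell m .
\]
By quadratic reciprocity, this is the condition $\leg{-mn'}\ell=-1$. Finally, let $j$ be at least as large as each of the even exponents obtained from Theorem \ref{thm-gf}(3). Then the required congruence holds modulo every $m^k$, and hence modulo $M$. \qed

\section{Examples}

We close with some illustrations of Theorems \ref{thm-gf}, \ref{thm-p} and \ref{thm-pr}.

\begin{exam}
The congruence \eqref{eq-AO} has exactly the shape given by Theorem \ref{thm-p}, with $M=13$ and $\ell=11\equiv-2\pmod{13}$. Indeed,
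\[
24(11^3\cdot13\,n+237)-1=11^2(24\cdot11\cdot13\,n+47),\qquad \leg{-47}{11}=\leg{-47}{13}=-1 .
\]
\end{exam}

In general, we may fix $n$ in Theorem \ref{thm-p} modulo $24M\ell$. For squarefree $M$ coprime to $6$, this gives infinitely many congruences
\[
p(M\ell^3n+\beta)\equiv0\pmod M\qquad\text{with }(24\beta-1,M)=1 .
\]
If $m$ is not exceptional, we get infinitely many congruences $p(m\ell^3n+\beta)\equiv0\pmod{m^k}$ for every $k$.

\begin{exam}
The primes $5\le m<100$ for which $d$ is odd are listed below, together with the order $d'$ of $3$ modulo $m$.
\[
\begin{array}{c|cccccccc}
\hline
m&7&23&31&47&71&73&79&89\\ \hline
d&3&11&5&23&35&9&39&11\\
d'&6&11&30&23&35&12&78&88\\ \hline
\end{array}
\]
\end{exam}

By \eqref{eq-exc}, a prime is exceptional if and only if $d$ is odd and $d'$ is either odd or coprime to $d$. So the exceptional primes in the table are $23$, $47$ and $71$. For these three primes and for $73$, the number $-2$ is a power of neither $2$ nor $3$. They are the first primes for which the criteria of \cite{AAT} do not give the family \eqref{eq-II}. For $73$ we obtain it modulo all powers.

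\begin{exam}
We have
\begin{align*}
\sum_{\leg{-n}5=-1}n^2p\left(\frac{n+1}{24}\right)q^n&\equiv4\eta(24z)^{23}\pmod5,\\[5pt]
\sum_{\leg{-n}7=-1}n^2p\left(\frac{n+1}{24}\right)q^n&\equiv4\eta(24z)^{23}E_4(24z)\pmod7 .
\end{align*}
\end{exam}

\pf By Theorem \ref{thm-gf}(2), the left sides are congruent to forms in the one-dimensional spaces $S_{23}(11)$ and $S_{23}(15)$. It suffices to compare the coefficients of $q^{23}$. \qed

For $m=23$, Theorem \ref{thm-gf}(2) leads to the space $S_{23}(47)$ of dimension $4$. Without the factor $n^2$ one works in weight $(m^2-2)/2$, as in \cite{ABR}, and the dimension is $22$.

\begin{exam}
It is shown in \cite{CDHS} that $p_3\big((5^2\cdot13^{199}n+3)/24\big)\equiv0\pmod{5^2}$ for $13\nmid n$. Theorem \ref{thm-pr}{\rm(2)} with $D=\{0\}$ shows that, for each $k$, a positive proportion of the primes $\ell$ satisfy
\[
p_3\left(\frac{5^2\ell^2n+3}{24}\right)\equiv0\pmod{5^k}\qquad\text{if }\leg n\ell=\varepsilon_\ell .
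\]
By Theorem \ref{thm-pr}{\rm(1)}, the same holds for every odd $r$ and every prime $m\ge5$, with $5^2$ replaced by a suitable power of $m$.
\end{exam}

\end{document}
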